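# A COUPLING PROOF OF THE BERNSTEIN–VON MISES THEOREM IN THE NONPARAMETRIC RIGHT-CENSORING MODEL

Claude

*Autonomous unpublished manuscript*

Kim and Lee (2004) proved that the Bernstein–von Mises theorem holds for right-censored data under a large class of priors neutral to the right. In this article we give a short proof of their theorem. The posterior jumps at the uncensored observations are coupled with exponential variables, and the centered sum of these variables is exactly a Brownian motion read on a random clock. It then suffices to apply a law of large numbers to the clock. No central limit theorem or tightness criterion is used, and one of the original conditions on the prior turns out to be unnecessary.

**1. Introduction.** A nonparametric posterior need not behave well in large samples. It can be inconsistent [Diaconis and Freedman (1986)], and its credible sets can fail to be confidence sets even when it is consistent [Cox (1993) and Freedman (1999)]. The Bernstein–von Mises theorem rules out both failures by identifying the limit of the centered posterior with the limiting sampling distribution of an efficient estimator.

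For survival data, Kim and Lee (2004) established the theorem for priors neutral to the right whose Lévy density is sufficiently regular at zero. They expand the mean and variance of each posterior jump in beta integrals and bound its fourth moment. They then verify Lyapounov's condition and an oscillation criterion of Pollard (1984). The proofs known to us for this class of priors all pass through moments, finite dimensional limits and tightness in this way.

In this article we replace those steps by two elementary facts. First, the posterior jump at a failure with $y$ subjects at risk differs from $\eta/y$, with $\eta$ standard exponential, by $O(y^{-1-\min\{\alpha,1\}})$ in mean. Here $\alpha$ measures the regularity of the prior. For $\alpha>1/2$ these errors can simply be added up. Second, $\eta-1$ is distributed as the position of a Brownian motion when it first falls one unit below its maximum. Both facts are proved below. Apart from the conjugacy formula for the posterior, the proof needs only laws of large numbers, the strong Markov property and Wald's identities. It gives the theorem in its original almost sure, functional form.

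A textbook account of the theorem is in Ghosal and van der Vaart (2017), Chapter 13. Extensions include Kim (2006), De Blasi and Hjort (2009) and Bladt and González Cázares (2025), and other priors are treated by Castillo and van der Pas (2021).

The ingredients of our proof are not new. Lo (1993) compared beta-neutral posteriors with a Bayesian bootstrap, and Ray and van der Vaart (2021) used the Bayesian bootstrap and strong approximation for the Dirichlet process. Our exponential process is the Poisson form Bayesian bootstrap of Kim and Lee (2003) without covariates. The beta law through which we reach it appears in the moment comparisons of Kim and Lee (2004) and in the fiducial distribution of Cui and Hannig (2019). The exponential law of the stopped Brownian maximum is classical [Taylor (1975) and Lehoczky (1977)], and the stopping rule is a case of the embedding of Azéma and Yor (1979). Proving limit theorems by embedding goes back to Skorokhod (1965). Our contribution is to combine these into a proof for the whole class of priors.

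Section 2 describes the model and the posterior. Section 3 states the coupling and deduces the Bernstein–von Mises theorem. Section 4 treats an example with $\alpha\le 1/2$, and Section 5 constructs the coupling.

**2. Survival models and processes neutral to the right.** Let $X_1,X_2,\ldots$ be i.i.d. positive survival times with distribution function $F_0$ and cumulative hazard function $A_0$. Independently of them, let $C_1,C_2,\ldots$ be i.i.d. censoring times with distribution function $G$. The data $D_n$ consist of $T_j=\min(X_j,C_j)$ and $\delta_j=I(X_j\le C_j)$ for $j\le n$. Put
$$
Y_n(t)=\sum_{j=1}^n I(T_j\ge t),\qquad Q(t)=\Pr(T_1\ge t),\qquad U_0(t)=\int_0^t\frac{dA_0(s)}{Q(s)}.
$$
We work on a fixed interval $[0,\tau]$, write $\|\cdot\|$ for the supremum norm there, and always assume the following.

CONDITION C1. $F_0(\tau-)<1$ and $G(\tau-)<1$.

CONDITION C2. $A_0$ is continuous on $[0,\tau]$.

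Thus $Q\ge Q(\tau)>0$ on $[0,\tau]$, the function $U_0$ is finite and continuous, and with probability 1 the uncensored observations in $[0,\tau]$ are distinct. Denote them by $t_1<\cdots<t_m$, where $m\le n$, and let $y_i=Y_n(t_i)$. The Aalen–Nelson estimator is
$$
\hat A_n(t)=\sum_{t_i\le t}\frac1{y_i}.
$$

A priori, the cumulative hazard function $A$ is a subordinator, that is, a nondecreasing pure jump process with independent increments. Its Lévy measure is
$$
\nu(ds,dx)=x^{-1}g_s(x)\lambda(s)\,dx\,ds,\qquad 0<x\le1,\qquad \int_0^1g_s(x)\,dx=1. \tag{1}
$$
The induced prior on the distribution function is neutral to the right [Doksum (1974)]. By the conjugacy theorem of Hjort (1990) and Kim (1999), the posterior distribution of $A$ on $[0,\tau]$ is the law of
$$
A=A_c+A_d,\qquad A_d(t)=\sum_{t_i\le t}\xi_i, \tag{2}
$$
where $A_c,\xi_1,\ldots,\xi_m$ are independent and:

- $A_c$ is a subordinator with Lévy measure $(1-x)^{Y_n(s)}\nu(ds,dx)$;
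- $\xi_i$ has density proportional to $(1-x)^{y_i-1}g_{t_i}(x)$ on $(0,1)$.

From now on, except in the Appendix, the data are held fixed, and $\mathrm E$, $\operatorname{Var}$ and $\Pr$ refer to the remaining randomness.

**3. Bernstein–von Mises theorem.** Kim and Lee (2004) impose three conditions on the prior (1).

CONDITION A1. $\sup_{t\in[0,\tau],\,x\in[0,1]}(1-x)g_t(x)<\infty$.

CONDITION A2. There are constants $\alpha>0$, $\varepsilon\in(0,1)$ and $K<\infty$, and a function $q$ bounded away from $0$ and $\infty$ on $[0,\tau]$, such that
$$
|g_t(x)-q(t)|\le Kx^\alpha\qquad\text{for } t\in[0,\tau],\ x\in(0,\varepsilon].
$$

CONDITION A3. $\lambda$ is positive and bounded on $(0,\tau)$.

We will not need Condition A1. Given (2), we use Condition A3 only through $\int_0^\tau\lambda(s)\,ds<\infty$. Write $\beta=\min\{\alpha,1\}$.

The space $D[0,\tau]$ of cadlag functions carries the norm $\|\cdot\|$ and the ball $\sigma$-field. If $\|Z_n-Z\|\to0$ in probability, then $\mathrm Ef(Z_n)\to\mathrm Ef(Z)$ for every bounded, continuous and measurable $f$. All the weak limits below are obtained in this way, from the following coupling.

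THEOREM 1. *Assume Conditions* A2 *and* A3. *For almost every data sequence there is a probability space carrying a standard Brownian motion $W$ and, for each large $n$, a process $A$ with the posterior law* (2) *and standard exponential variables $\eta_1,\ldots,\eta_m$, such that the pairs $(\xi_i,\eta_i)$ are independent and:*

(i) $\mathrm EA_c(\tau)=O(n^{-1})$;

(ii) $\max_i\mathrm E|\xi_i-\eta_i/y_i|^k=O(n^{-k-\beta})$ *for $k=1,2$;*

(iii) *the process $\tilde A(t)=\sum_{t_i\le t}\eta_i/y_i$ satisfies*
$$
\|\sqrt n(\tilde A-\hat A_n)-W(U_0)\|\to0\quad\text{in probability}.
$$

*The constants in* (i) *and* (ii) *do not depend on the data.*

The proof is in Section 5. Parts (i) and (ii) replace the posterior by $\tilde A$, whose law does not involve the prior, and part (iii) gives the limit of $\tilde A$. The main theorem needs only the case $k=1$ of (ii).

THEOREM 2 (Bernstein–von Mises theorem). *Under Conditions* A2 *and* A3 *with $\alpha>1/2$,*
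$$
\mathcal L\big(\sqrt n(A-\hat A_n)\mid D_n\big)\xrightarrow{d}W(U_0)
$$
*on $D[0,\tau]$ with probability* 1.

PROOF. Since $m\le n$, parts (i) and (ii) of Theorem 1 give
$$
\mathrm E\|A-\tilde A\|\le \mathrm EA_c(\tau)+\sum_{i=1}^m\mathrm E|\xi_i-\eta_i/y_i|=O(n^{-\beta})=o(n^{-1/2}).
$$
By (iii), therefore, $\|\sqrt n(A-\hat A_n)-W(U_0)\|\to0$ in probability. □

The coupling also yields Theorem 1 of Kim and Lee (2004), which covers every $\alpha>0$, and their result for the survival function.

COROLLARY 1. *Under Conditions* A2 *and* A3, *with probability* 1:

(i) $\mathcal L(\sqrt n(A-A_d)\mid D_n)\xrightarrow{d}\delta_0$ *on $D[0,\tau]$;*

(ii) $\mathcal L(\sqrt n(A_d-\mathrm EA_d)\mid D_n)\xrightarrow{d}W(U_0)$ *on $D[0,\tau]$;*

(iii) $\|\mathrm EA_d-\hat A_n\|=O(n^{-\min\{\alpha,1\}})$.

PROOF. Part (i) follows from Theorem 1(i), since $\|A-A_d\|=A_c(\tau)$. Let $R=A_d-\tilde A$. As $\mathrm E\tilde A=\hat A_n$, we have $\|\mathrm EA_d-\hat A_n\|\le\mathrm E\|R\|=O(n^{-\beta})$, which is (iii). Finally,
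$$
A_d-\mathrm EA_d=(\tilde A-\hat A_n)+(R-\mathrm ER),
$$
and for each $u>0$ Kolmogorov's maximal inequality gives
$$
\Pr(\sqrt n\|R-\mathrm ER\|>u)\le \frac n{u^2}\sum_{i=1}^m\mathrm E(\xi_i-\eta_i/y_i)^2=O(n^{-\beta}).
$$
So (ii) follows from Theorem 1(iii). □

COROLLARY 2. *Let $S$, $\hat S_n$ and $S_0$ be the survival functions of $A$, $\hat A_n$ and $A_0$. Under the conditions of Theorem* 2,
$$
\mathcal L\big(\sqrt n(S-\hat S_n)\mid D_n\big)\xrightarrow{d}-S_0W(U_0)
$$
*on $D[0,\tau]$ with probability* 1.

PROOF. We have $S(t)=\prod_{s\le t}(1-\Delta A(s))$, and $|\log(1-x)+x|\le x^2$ for $0\le x\le1/2$. Hence $\|\log S+A\|\le V$ whenever $V=\sum_{s\le\tau}(\Delta A(s))^2$ is at most $1/4$. By Theorem 1,
$$
\mathrm EV\le\mathrm EA_c(\tau)+\sum_i\mathrm E\xi_i^2=O(n^{-1}).
$$
Likewise $\|\log\hat S_n+\hat A_n\|=O(n^{-1})$. Therefore $\sqrt n\log(S/\hat S_n)\to-W(U_0)$ uniformly, in probability. Lemma 3 in the Appendix, with $p=1$, gives $\hat S_n\to e^{-A_0}=S_0$ uniformly, and the result follows on exponentiating. □

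EXAMPLE 1 (Beta, Dirichlet and gamma processes). For a beta process, and hence for a Dirichlet process, $g_t(x)=c(t)(1-x)^{c(t)-1}$. For a gamma process, $g_t(x)$ is proportional to $x(1-x)^{c(t)-1}/(-\log(1-x))$. Suppose that $c$ is bounded away from $0$ and $\infty$ on $[0,\tau]$. Then so is $q(t)=g_t(0+)$, and $g_t$ is Lipschitz on $(0,1/2]$ uniformly in $t$. Condition A2 thus holds with $\alpha=1$, and Theorem 2 applies whenever Condition A3 holds.

**4. An example: the bias for $\alpha\le1/2$.** Kim and Lee (2004) showed that the restriction $\alpha>1/2$ cannot be removed, using the prior
$$
\nu_\alpha(ds,dx)=x^{-1}(1+x^\alpha)\,dx\,ds. \tag{3}
$$
It satisfies Conditions A2 and A3 with $q=1/\lambda=(\alpha+1)/(\alpha+2)$. Their result also has a short proof, which is not needed for Theorem 2. Let
$$
J_\alpha(t)=\alpha\Gamma(\alpha+1)\int_0^tQ(s)^{-\alpha}\,dA_0(s).
$$

THEOREM 3. *Under the prior* (3), *with probability* 1, $\mathcal L(n^\alpha(A-\hat A_n)\mid D_n)$ *converges on $D[0,\tau]$ to the point mass at $J_\alpha$ if $0<\alpha<1/2$, and to the law of $W(U_0)+J_{1/2}$ if $\alpha=1/2$.*

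PROOF. By Corollary 1(i) and (ii), it suffices to show that $\|n^\alpha(\mathrm EA_d-\hat A_n)-J_\alpha\|\to0$. Let $\eta$ be standard exponential. The variable $B=1-e^{-\eta/y}$ has density $y(1-x)^{y-1}$ and mean $1/(y+1)$. Since $yB\le\eta$ and $yB\to\eta$, we have $y^p\,\mathrm EB^p\to\Gamma(p+1)$ as $y\to\infty$, for each $p>0$. A posterior jump $\xi$ with $y$ subjects at risk therefore satisfies
$$
y\,\mathrm E\xi-1=\frac{y\,\mathrm EB-1+y\,\mathrm EB^{1+\alpha}-\mathrm EB^\alpha}{1+\mathrm EB^\alpha}=\big(\alpha\Gamma(\alpha+1)+o(1)\big)y^{-\alpha}.
$$
As $\min_iy_i\ge Y_n(\tau)\to\infty$, it follows that, uniformly in $t$,
$$
n^\alpha\big(\mathrm EA_d(t)-\hat A_n(t)\big)=\big(\alpha\Gamma(\alpha+1)+o(1)\big)\,n^\alpha\sum_{t_i\le t}y_i^{-1-\alpha}.
$$
Now apply Lemma 3 with $p=1+\alpha$. □

**5. Proof of Theorem 1.** The first lemma turns an exponential variable into a posterior jump, and the second obtains an exponential variable from Brownian motion. The letter $C$ denotes constants that depend only on the quantities in Condition A2.

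LEMMA 1. *Let $\eta$ be standard exponential and $t\in[0,\tau]$. For all $y$ above a threshold not depending on $t$, one can construct, from $\eta$ and independent randomization, a variable $\xi$ with density proportional to $(1-x)^{y-1}g_t(x)$ such that*
$$
\mathrm E|\xi-\eta/y|^k\le Cy^{-k-\beta},\qquad k=1,2.
$$

PROOF. The variable $B=1-e^{-\eta/y}$ has density $b(x)=y(1-x)^{y-1}$, and
$$
0\le\eta/y-B\le\eta^2/y^2.
$$
So it is enough to prove the bound with $B$ in place of $\eta/y$. Note also that $\mathrm EB^p\le\Gamma(p+1)y^{-p}$ for $p\ge0$.

The required density is $h=rb/z$, where $r=g_t/q(t)$ and $z=\int_0^1 rb\,dx$. On $(0,\varepsilon]$ we have $|r-1|\le Cx^\beta$. On $(\varepsilon,1)$ we have $b\le y(1-\varepsilon)^{y-1}$, while $\int_0^1|r-1|\,dx\le1/q(t)+1\le C$. Hence, for $k=0,1,2$,
$$
\int_0^1x^k|r-1|\,b\,dx\le C\,\mathrm EB^{k+\beta}+Cy(1-\varepsilon)^{y-1}\le Cy^{-k-\beta}. \tag{4}
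$$
The case $k=0$ gives $|z-1|\le Cy^{-\beta}\le1/2$ for large $y$, and then
$$
|h-b|\le2\big(|r-1|+Cy^{-\beta}\big)b. \tag{5}
$$

Now use the maximal coupling [Lindvall (1992)]. Given $B$, set $\xi=B$ with probability $\min\{1,h(B)/b(B)\}$. Otherwise draw $\xi$ from the density proportional to $(h-b)^+$. Then $\xi$ has density $\min\{h,b\}+(h-b)^+=h$. On the event of a new draw, $\xi$ and $B$ have subdensities $(h-b)^+$ and $(b-h)^+$, and $|\xi-B|^k\le\xi^k+B^k$. By (4) and (5),
$$
\mathrm E|\xi-B|^k\le\int_0^1x^k|h-b|\,dx\le Cy^{-k-\beta}.\qquad\square
$$

LEMMA 2. *Let $W$ be a standard Brownian motion with running maximum $M$, and let $\sigma=\inf\{u:M(u)-W(u)=1\}$. Then $\eta=M(\sigma)=W(\sigma)+1$ is standard exponential, $\mathrm E\sigma=1$ and $\operatorname{Var}\sigma<\infty$.*

PROOF. If $W(j)-W(j-1)\le-1$, then $\sigma\le j$. So $\sigma$ has geometrically bounded tails, and Wald's identities $\mathrm EW(\sigma)=0$ and $\mathrm EW(\sigma)^2=\mathrm E\sigma$ apply [Mörters and Peres (2010), Section 2.4]. The first gives $\mathrm E\eta=1$.

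For $v>0$, we have $\eta\ge v$ exactly when $W$ reaches $v$ before time $\sigma$. At the first visit to $v$, the difference $M-W$ is zero, so the strong Markov property gives
$$
\Pr(\eta\ge v+w)=\Pr(\eta\ge v)\Pr(\eta\ge w),\qquad v,w>0.
$$
Thus $\eta$ is exponential with mean 1, and the second identity gives $\mathrm E\sigma=\operatorname{Var}\eta=1$. □

Fix a data sequence without tied failures in $[0,\tau]$ for which $Y_n(\tau)/n\to Q(\tau)$ and Lemma 3 holds with $p=2$. Almost every sequence qualifies. With $\kappa=Q(\tau)/2$, we have $Y_n\ge\kappa n$ on $[0,\tau]$ for large $n$.

Take a standard Brownian motion $W$, and put $a_i=\sqrt n/y_i$ and $\rho_0=0$. For $i=1,\ldots,m$ in turn, let $(\sigma_i,\eta_i)$ be the pair that Lemma 2 assigns to the Brownian motion
$$
u\mapsto a_i^{-1}\big(W(\rho_{i-1}+a_i^2u)-W(\rho_{i-1})\big),
$$
and define the stopping time $\rho_i=\rho_{i-1}+a_i^2\sigma_i$. By the strong Markov property, the pairs $(\sigma_i,\eta_i)$ are i.i.d. Summing the identities $W(\rho_i)-W(\rho_{i-1})=a_i(\eta_i-1)$ gives the exact representation
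$$
\sqrt n\big(\tilde A(t)-\hat A_n(t)\big)=W(U_n(t)),\qquad U_n(t)=\sum_{t_i\le t}a_i^2\sigma_i. \tag{6}
$$
Construct each $\xi_i$ from $\eta_i$ by Lemma 1, with $t=t_i$, $y=y_i$ and independent randomizations. Take $A_c$ independent of all these variables. Then the pairs $(\xi_i,\eta_i)$ are independent, and $A=A_c+A_d$ has the posterior law (2).

PROOF OF THEOREM 1(i). Since $g_s\le C$ on $(0,\varepsilon]$ and $g_s$ integrates to 1,
$$
\mathrm EA_c(\tau)=\int_0^\tau\!\!\int_0^1(1-x)^{Y_n(s)}g_s(x)\,dx\,\lambda(s)\,ds\le\Big(\frac C{\kappa n}+(1-\varepsilon)^{\kappa n}\Big)\int_0^\tau\lambda(s)\,ds.\qquad\square
$$

PROOF OF THEOREM 1(ii). This is Lemma 1, because $y_i\ge\kappa n$. □

PROOF OF THEOREM 1(iii). For each $t$, Lemmas 2 and 3 give
$$
\mathrm EU_n(t)=n\sum_{t_i\le t}y_i^{-2}\to U_0(t),\qquad \operatorname{Var}U_n(t)\le\operatorname{Var}\sigma\sum_{i=1}^ma_i^4\le\frac{\operatorname{Var}\sigma}{\kappa^4n}.
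$$
So $U_n(t)\to U_0(t)$ in probability. Since $U_n$ is nondecreasing and $U_0$ is continuous, inequality (7) below yields $\|U_n-U_0\|\to0$ in probability. The paths of $W$ are uniformly continuous on $[0,U_0(\tau)+1]$, so $\|W(U_n)-W(U_0)\|\to0$ in probability. By (6), this is the assertion. □

## APPENDIX

**A technical lemma.** If $f$ and $f_0$ are nondecreasing and $0=s_0<\cdots<s_l=\tau$, then
$$
\|f-f_0\|\le\max_j|f(s_j)-f_0(s_j)|+\max_j\big(f_0(s_j)-f_0(s_{j-1})\big). \tag{7}
$$
When $f_0$ is continuous, a fine grid makes the last term arbitrarily small.

LEMMA 3. *For each $p>0$, with probability* 1,
$$
n^{p-1}\sum_{t_i\le t}y_i^{-p}\to\int_0^tQ(s)^{1-p}\,dA_0(s)\qquad\text{uniformly on }[0,\tau].
$$

PROOF. The left-hand side equals
$$
\frac1n\sum_{j=1}^n\delta_jI(T_j\le t)\big(Y_n(T_j)/n\big)^{-p}.
$$
By the Glivenko–Cantelli theorem and $Q\ge Q(\tau)>0$, replacing $Y_n/n$ by $Q$ changes it by $o(1)$, uniformly in $t$. What remains is an average of bounded i.i.d. variables. Their mean is the stated limit, because $\Pr(T_1\in ds,\delta_1=1)=Q(s)\,dA_0(s)$. The strong law gives convergence at $\tau$ and at all rational $t$, and (7) makes it uniform. □
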